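\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}

\title{Transmission channels, dynamic mediation, and identification in nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dufour and Wang (2025) split the impulse response of a linear VAR into contributions of mediator variables. Each contribution is a controlled mediator-path effect, and it is identified as soon as the shock of interest is. We determine how much of this result survives without linearity. In a smooth nonlinear system, the contributions still add up and still measure controlled mediator-path effects. Our main theorem gives their joint identified set, for any finite list of mediators, horizons and propagation stages and any weighting of states and shock sizes. The set is an affine subspace, which we compute from the Hessians of the multi-horizon forecasts. A contribution is therefore either point identified or unrestricted, and we give a necessary and sufficient condition for the first case. The linear formula remains exact whenever the conditional mean is linear, but an arbitrarily small interaction can leave adding up as the only restriction on a decomposition. We also provide a sensitivity bound with the best constant.
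\end{abstract}

\section{Introduction}

An impulse response reports how far a shock moves an outcome. To learn which variables carry the effect, Dufour and Wang (2025), henceforth DW, write the response of a linear VAR as a sum of contributions, one for each variable. A contribution multiplies the movement that the shock causes in a mediator (the exposure margin) by the effect of that movement on the outcome (the propagation margin). Their main theorem states that this product is the effect of an intervention on the path of the mediator, with the other variables held fixed. The causal effects of the separate channels thus add up to the impulse response, and they can be computed after identifying a single shock, without ordering the mediators.

DW name nonlinear and state-dependent systems as a direction for extension. For total effects, nonlinearity does little harm: a local projection on an observed shock estimates a weighted average of marginal causal effects (Rambachan and Shephard, 2021; Koles\'ar and Plagborg-M{\o}ller, 2025). One would like the same to hold channel by channel. This paper shows that it does not hold in general and finds exactly when the effects of the channels can be recovered. We obtain four results.

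\emph{First}, we extend the decomposition and its causal interpretation to smooth nonlinear systems (Theorem~\ref{th:effect}). This step needs little more than the chain rule. Both margins become random, however, and a contribution depends on their joint distribution.

\emph{Second}, we find the joint identified set of any finite list of contributions (Theorem~\ref{th:main}). It is an affine subspace whose directions are given in closed form. Every point of it is attained by a smooth, time-invariant system with the same lag length, the same identified shocks and the same transition law as the data. This is the main result.

\emph{Third}, we derive the consequences for the linear theorem. Its formula remains exact under any nonlinear impact effect and any state-dependent volatility, provided that the conditional mean is linear. Yet a typical linear system with three or more variables is arbitrarily close to one in which every last-stage decomposition with the correct sum fits the data.

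\emph{Fourth}, we bound the error of a computed contribution by the strength of the interactions times the size of the misspecification (Proposition~\ref{pr:bound}). The constant cannot be improved.

\medskip\noindent\textit{Related literature.}
The decomposition of DW rests on the multi-horizon coefficients of Dufour and Renault (1998). Wegner et al.\ (2025) decompose linear impulse responses along paths. Allocating a nonlinear total by integrating partial derivatives goes back to Aumann and Shapley (1974). Kawakami and Tian (2026) use this device for mediation and identify the resulting effects for a scalar mediator. Wu and Xiao (2026) give a derivative decomposition for several mediators in a partially linear panel model. Robins (2003) uses a no-interaction condition to identify natural effects, and Levis and Bonvini (2026) obtain sharp optimal-transport bounds for path-specific effects of a single discrete treatment.

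The closest work on identification is static. Hoderlein and Mammen (2007) identify average marginal effects conditional on a scalar outcome. Kasy (2022) shows that, with a vector outcome, such effects are determined only up to a divergence-free field, and Kono (2025) applies this idea to the Slutsky matrix. The impact-period case of our criterion is essentially Kasy's observation. Measure-preserving changes of shocks, including the radius-dependent rotations that we use, are familiar from Hyv\"arinen and Pajunen (1999), and Gouri\'eroux and Lee (2025) study the non-identification they cause in nonlinear autoregressions. What we add is the exact identified set in a dynamic system. The difficulty is that the same change of shocks acts at every date, so its effects compound and may cancel.

\medskip\noindent\textit{Outline.}
Section~\ref{sec:ex} illustrates the problem, and Section~\ref{sec:dec} sets up the decomposition. Section~\ref{sec:main} gives its causal interpretation and its identified set. Section~\ref{sec:cons} derives consequences, and Section~\ref{sec:con} concludes. Proofs are in the appendices.

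\section{Channels in a nonlinear economy: an illustration}
\label{sec:ex}

Let $e_t,\eta_{1t},\eta_{2t}$ be independent standard normal shocks, and let $\vartheta_t=\tanh e_t$. For a parameter $u\in\R$, consider
\begin{equation}
\begin{split}
Y_t&=M_{1,t-1}M_{2,t-1}+e_t,\\
M_{1t}&=\eta_{1t}\cos(u\vartheta_t)+\eta_{2t}\sin(u\vartheta_t),\\
M_{2t}&=\eta_{1t}\sin((1-u)\vartheta_t)+\eta_{2t}\cos((1-u)\vartheta_t).
\end{split}
\label{eq:ex}
\end{equation}
The system is stationary and invertible, and the shock $e_t$ can be read off the data. Given $e_t$, the mediators are standard normal with correlation $\sin\vartheta_t$. The distribution of the data therefore does not depend on $u$.

Raising $e_0$ from $0$ to $\delta$ raises $\E Y_1$ by $\sin(\tanh\delta)$, so the marginal response is one. The part that passes through the first mediator is $\E[M_{2,0}\,\partial M_{1,0}/\partial e_0]=u$, and the part that passes through the second is $1-u$. The linear contributions of both mediators are zero, because symmetry makes them uncorrelated with $Y$ at all leads and lags.

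Another definition of a contribution would not help. Suppose that a rule allocates the whole response, and gives zero to any variable that the shock does not move or that does not affect the outcome. At $u=1$ it must give everything to $M_1$, and at $u=0$ it must give everything to $M_2$. No such rule is a function of the distribution of the data.

\section{Nonlinear higher-order impulse responses and the decomposition}
\label{sec:dec}

\subsection{Framework}

Let $W_t\in\R^K$, let $S_t=(W_t',\ldots,W_{t-p+1}')'$ be the state, and suppose that
\begin{equation}
W_t=F(x_t,\eta_t),\qquad x_t=(S_{t-1},z_t).
\label{eq:model}
\end{equation}
The vector $z_t\in\R^d$ contains the identified shocks, which we treat as observed. Its first component $e_t$ is the shock of interest. The vector $\eta_t\in\R^q$ contains the unidentified shocks. We write $S_t=T(x_t,\eta_t)$ for the companion form. A function is \emph{regular} if it is twice continuously differentiable and if it and its first two derivatives are bounded by a polynomial.

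\begin{assumption}[Law of motion and shocks]\label{as:model}
The function $F$ is regular. The pairs $(z_t,\eta_t)$ are i.i.d.\ with finite moments of all orders. The vector $z_t$ and the components of $\eta_t$ are mutually independent, and component $i$ of $\eta_t$ has a smooth positive density $f_i$ on $\R$.
\end{assumption}

The shock occurs at date $0$. We draw $x_0$ from a probability measure $\mu$ with finite moments of all orders, independently of $\eta_0$ and of later shocks. The researcher chooses $\mu$ to weight states and shock values. A point mass gives a state-dependent response. For $d=1$, the stationary law of the state combined with the weights of Koles\'ar and Plagborg-M{\o}ller (2025) gives the local projection coefficient, provided these moments exist.

Write $S_k(\delta)$ for the state when $e_0$ is raised by $\delta$ and all other shocks are unchanged. A dot denotes the derivative in $\delta$ at zero. Let $\nu_m$ be the $m$th unit vector in $\R^K$. The outcome is $Y_t=\nu_y'W_t$, and its impulse response is $\theta_{y,h}=\E\dot Y_h$.

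\subsection{Variable-specific contributions}

Let $g_j(s)=\E[Y_{t+j}\mid S_t=s]$ be the $j$-step forecast. Let $\Phi^{(j)}_{ym,k}(s)$ be its derivative with respect to $W_{m,t+1-k}$, with the value zero for $k>p$. In a linear VAR these derivatives are constant, and they are the Sims ($k=1$) and higher-order ($k\ge2$) impulse responses of DW. The matrix $\Pi_m=I_p\otimes\nu_m\nu_m'$ projects the state onto the path of variable $m$.

\begin{definition}[Contribution]
For $0\le r<h$, the contribution of variable $m$ at horizon $h$ and propagation stage $r$ is
\begin{equation}
\C_m(h,r)=\E\big[\nabla g_{h-r}(S_r)'\,\Pi_m\dot S_r\big]
=\sum_{k=0}^r\E\big[\Phi^{(h-r)}_{ym,r-k+1}(S_r)\,\dot W_{m,k}\big].
\label{eq:C}
\end{equation}
\end{definition}

Each term is the expected product of a propagation margin and an exposure margin. In a linear VAR both are nonrandom, and \eqref{eq:C} is the contribution of DW. We write $\C^\delta_m(h,r)$ for the contribution evaluated at $e_0+\delta$ in place of $e_0$.

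\section{Controlled mediator-path effects and their identification}
\label{sec:main}

\subsection{Interventions on the mediator path}

Fix $r<h$. Let $\mathcal Y(s)$ be the outcome at date $h$ when $S_r$ is set to $s$ and \eqref{eq:model} applies afterwards. Take two histories that differ only in variable $m$, which equals $m_k$ in one and $\tilde m_k$ in the other at dates $k=0,\ldots,r$. Let $s$ and $\tilde s$ be the resulting states. Following DW, the controlled mediator-path effect is $\mathcal Y(s)-\mathcal Y(\tilde s)$. The effect of the movement that the shock induces in the mediator is
\[
\tau_m(\delta,\delta')=\mathcal Y\big(S_r(\delta)+\Pi_m[S_r(\delta')-S_r(\delta)]\big)-\mathcal Y\big(S_r(\delta)\big).
\]
Here the mediator follows its path under a shock of size $\delta'$, while the other variables keep their paths under a shock of size $\delta$ through date $r$.

\begin{theorem}[Contributions as controlled effects]\label{th:effect}
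Suppose Assumption~\ref{as:model} holds.
\begin{enumerate}
\item[(i)] For any two such histories,
\[
\E[\mathcal Y(s)-\mathcal Y(\tilde s)]=\sum_{k=0}^r\Big\{\int_0^1\Phi^{(h-r)}_{ym,r-k+1}\big(\tilde s+v(s-\tilde s)\big)\,dv\Big\}(m_k-\tilde m_k).
\]
The identity holds for every realization of the shocks if the expectation is removed and the derivatives of $g_{h-r}$ are replaced by those of $\mathcal Y$.
\item[(ii)] $\C_m(h,r)=\lim_{\delta\to0}\E\tau_m(0,\delta)/\delta$, and $\sum_m\C_m(h,r)=\theta_{y,h}$.
\item[(iii)] For a shock of any size $\delta$,
\[
\int_0^\delta\C^v_m(h,r)\,dv=\lim_{n\to\infty}\sum_{i=0}^{n-1}\E\,\tau_m\Big(\frac{i\delta}n,\frac{(i+1)\delta}n\Big),
\]
and these integrals sum over $m$ to $\E[Y_h(\delta)-Y_h(0)]$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:effect}. When $F$ is linear, the pathwise form of (i) is the theorem of DW. The integral in (iii) is $\delta$ times a contribution, with $\mu$ replaced by its average over shifts of $e_0$ between $0$ and $\delta$. The results below therefore cover these decompositions of finite shocks as well.

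\subsection{The identified set}

We take as known the distribution of $z_t$ and the distribution of $W_t$ given $x_t=x$, for every $x$. The data determine the latter when $x_t$ has full support. A system $\tilde F$ is \emph{equivalent} to $F$ if it satisfies Assumption~\ref{as:model}, with the same identified shocks and any number of unidentified shocks $\tilde\eta_t$, and if $\tilde F(x,\tilde\eta_t)$ and $F(x,\eta_t)$ have the same distribution for every $x$. Equivalent systems have the same forecasts $g_j$ and the same impulse responses. The \emph{identified set} of a vector of contributions is the set of its values over all equivalent systems.

We describe this set through one representation of the data, which need not be the true system.

\begin{assumption}[Recoverable representation]\label{as:rec}
There is a regular function $G$ with $G(x,F(x,\eta))=\eta$ for all $x$ and $\eta$.
\end{assumption}

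An invertible structural VAR with $K$ shocks has $q=K-d$. The case $q=K$ allows identified shocks that are observed but cannot be recovered from $W$. The recursive conditional-quantile representation of a positive transition density can then be used, if it and its inverse are regular.

Let $J_{r,k}=\partial S_r/\partial\eta_k'$ be the response of the state to the unidentified shocks at date $k$, computed from $F$. For the contribution $\C_m(h,r)$ and $k\le r$, define the skew-symmetric $q\times q$ \emph{interaction matrix}
\begin{equation}
\Omega_k(x,\eta)=\E\Big[J_{r,k}'\big\{\nabla^2g_{h-r}(S_r)\,\Pi_m-\Pi_m\nabla^2g_{h-r}(S_r)\big\}J_{r,k}\;\Big|\;x_k=x,\ \eta_k=\eta\Big],
\label{eq:Omega}
\end{equation}
and set $\Omega_k=0$ for $k>r$. The conditional expectation is the integral over later shocks, so $\Omega_k$ is continuous. The matrix in braces contains only the cross derivatives of the forecast between the mediator path and the other variables.

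Now fix any list of $N$ contributions, which may involve different mediators, outcomes, horizons and stages, and stack them in $\C\in\R^N$. Let $\Omega_k^{ij}(x,\eta)\in\R^N$ stack the $(i,j)$ entries of their interaction matrices, and put
\[
\V=\operatorname{span}\big\{\Omega_k^{ij}(x,\eta):\ k\ge0,\ i<j,\ x\in\operatorname{supp}(x_k),\ \eta\in\R^q\big\}.
\]

\begin{theorem}[Identified set of the contributions]\label{th:main}
Suppose Assumptions~\ref{as:model} and~\ref{as:rec} hold.
\begin{enumerate}
\item[(i)] The identified set of the list is exactly $\C+\V$.
\item[(ii)] A combination $\lambda'\C$ is point identified if and only if $\lambda'\Omega_k^{ij}(x_k,\eta_k)=0$ almost surely for all $i,j,k$. Otherwise its identified set is $\R$.
\item[(iii)] If $q\ne2$, every point of $\C+\V$ is attained by a system $F(x,R(x,\eta))$ with the original shocks, where $R(x,\cdot)$ is a diffeomorphism with a regular inverse. It can be taken to equal the identity outside a set of arbitrarily small probability. If $q=2$, the same holds after one shock is appended to $\eta$, and this extra shock cannot always be avoided.
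\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:main}. By (ii), the contributions that satisfy the criterion can be computed from any recoverable representation, for instance under any recursive ordering. By (iii), invertibility of the system does not shrink the identified set unless exactly two shocks are unidentified. Non-Gaussian shocks do not shrink it either. In example \eqref{eq:ex}, $\Omega_0^{12}=-\cos\vartheta_0$ for the first mediator, which accounts for the failure there.

\subsection{Relation to mediation analysis}

The effect in Theorem~\ref{th:effect}(i) compares two specified paths and is always identified. A contribution compares paths generated by different values of the shock. It depends on how the movement in the mediator is matched with the values of the other variables, and this matching is a cross-world quantity. Linearity makes the matching irrelevant, which is why DW need no cross-world assumption. Theorem~\ref{th:main} gives the exact condition for it to be irrelevant. When the condition fails, Theorem~\ref{th:effect}(ii) shows that the single-step effect $\E\tau_m(0,\delta)$ is also unidentified for all small $\delta\neq0$. Randomized interventional effects avoid the matching, but can be nonzero when no mediation occurs (Miles, 2023). Section~\ref{sec:ex} shows that every identified rule that adds up has a defect of this kind.

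\section{Consequences and sensitivity analysis}
\label{sec:cons}

Assumptions~\ref{as:model} and~\ref{as:rec} hold throughout this section. The proofs are in Appendices~\ref{ap:cor} and~\ref{ap:bound}.

\subsection{When the linear conclusion survives}

\begin{corollary}[Sufficient conditions]\label{co:suff}
The contribution $\C_m(h,r)$ is point identified in each of the following cases.
\begin{enumerate}
\item[(i)] $q\le1$, as in an invertible bivariate system.
\item[(ii)] $g_{h-r}(s)$ is the sum of a function of $\Pi_ms$ and a function of $s-\Pi_ms$. In this case $\E\tau_m(0,\delta)=\int_0^\delta\C_m^v(h,r)\,dv$ for every $\delta$.
\item[(iii)] $\E[W_t\mid S_{t-1}=s]$ is affine in $s$. In this case
\[
\C_m(h,r)=\sum_{k=0}^r\nu_y'\Phi^{(h-r)}_{r-k+1}\nu_m\;\nu_m'\Phi_1^{(k)}\,\E\dot W_0,
\]
where $\Phi^{(j)}_k$ is the coefficient on $W_{t+1-k}$ in $\E[W_{t+j}\mid S_t]$ and $\Phi_1^{(0)}=I$.
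\end{enumerate}
\end{corollary}

Case (iii) is the formula of DW with the average impact vector. Separability is not necessary, even when $q\ge2$. Take
\[
Y_t=M_{1,t-2}M_{2,t-1}+e_t,\qquad M_{1t}=e_t+\eta_{1t},\qquad M_{2t}=M_{1,t-1}+\eta_{2t},
\]
and $(h,r)=(2,1)$. The forecast is $M_{1,0}M_{2,1}$ plus a constant. The first factor does not depend on $\eta_1$, and the two factors have the same gradient in $\eta_0$. Hence $\Omega_1=\Omega_0=0$, and all contributions are identified.

\subsection{When only sums are identified}

Fix $(h,r)$ and consider the vector of all $K$ contributions. Link two variables $m\neq n$ if $\partial^2g_{h-r}(S_r)/\partial W_{m,r}\partial W_{n,r}$ is nonzero with positive probability.

\begin{corollary}[Interaction graph]\label{co:graph}
Let $q=K$. If the graph is connected, the identified set is the hyperplane $\{c:\sum_mc_m=\theta_{y,h}\}$. If $p=1$ or $r=0$, then for any graph the identified set consists of all vectors that have the same sum as $\C$ over each connected component.
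\end{corollary}

The next result has exactly $K$ shocks, as in DW.

\begin{corollary}[Fragility of the linear case]\label{co:frag}
Let $K\ge3$ and
\[
W_t=\sum_{k=1}^p\Phi_kW_{t-k}+\epsilon\,\nu_y\exp(-|W_{t-1}|^2/2)+\boldsymbol\theta_0e_t+\Theta\eta_t ,
\]
where $[\boldsymbol\theta_0,\Theta]$ is square and nonsingular, no row of $\Theta$ is zero, and $e_t$ has full support. Let $h\ge2$ and $r=h-1$. The identified set is a single point if $\epsilon=0$. It is the whole hyperplane $\{c:\sum_mc_m=\theta_{y,h}\}$ for every $\epsilon\ne0$.
\end{corollary}

\subsection{A sensitivity bound}

The jump in Corollary~\ref{co:frag} comes from equivalent systems that are far from $F$ in their derivatives. Suppose that $\tilde F$ is the true system and that the researcher uses $F$. The recovered shocks $\eta_k=G(x_k,W_k)$ then have the correct distribution, but they may respond to $e_0$. Let $\dot\eta_k$ be this response. It is zero if $F$ is the true system. Write $\tilde\C$ for the true contributions, $\Omega_k^\lambda$ for the matrix with entries $\lambda'\Omega_k^{ij}(x_k,\eta_k)$, and $\|\cdot\|$ for the root mean square of the Euclidean (Frobenius) norm.

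\begin{proposition}[Sensitivity]\label{pr:bound}
If $\eta_t$ is standard normal, then for every equivalent system and every $\lambda\in\R^N$,
\[
|\lambda'(\tilde\C-\C)|\le\frac12\sum_{k}\|\Omega_k^\lambda\|\,\|\dot\eta_k\| .
\]
The constant $1/2$ cannot be lowered.
\end{proposition}

Restrictions that determine the unidentified shocks up to a transformation not depending on $x$ give $\dot\eta_k=0$, and so restore identification. One example is the requirement that these shocks enter additively with constant loadings. Duffy and Mavroeidis (2026) study a wider class of nonlinear VARs whose shocks are determined up to a fixed orthogonal matrix. When the criterion of Theorem~\ref{th:main} fails, an estimated contribution owes its value to a restriction of this kind or to some other assumption beyond the transition law.

\section{Conclusion}
\label{sec:con}

The contributions of mediator variables keep their causal meaning in smooth nonlinear systems, but identifying the shock of interest no longer identifies all of them. The combinations that remain identified are those whose interaction matrices vanish, and the data place no restriction on any other combination. Three questions are left open. We have not derived sharp bounds for the single-step effect of a large shock when the mediator interacts with other variables. Our results do not cover laws of motion with kinks or jumps. We have also not studied estimation or tests of the criterion.

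\appendix

\section{Proof of Theorem~\ref{th:effect}}
\label{ap:effect}

Compositions of regular functions are regular, and all the random inputs have finite moments of all orders. Thus $g_j$ is regular, and dominated convergence allows us to differentiate under expectations here and below.

\begin{proof}
Write $g=g_{h-r}$. The fundamental theorem of calculus, applied to $\mathcal Y$ on the segment from $\tilde s$ to $s$, gives the pathwise form of (i). Taking expectations and using $\E\mathcal Y(s)=g(s)$ gives the other form.

The shocks after date $r$ are independent of the process $S_r(\cdot)$, so $\mathcal Y$ can be replaced by $g$ in $\E\tau_m$. Taylor's formula then gives
\[
\E\tau_m(\delta,\delta')=(\delta'-\delta)\,\C_m^\delta(h,r)+O\big((\delta'-\delta)^2\big),
\]
uniformly on bounded sets. Since $\C_m^\delta$ is continuous in $\delta$, both limits in (ii) and (iii) follow. Finally, $\sum_m\Pi_m=I$ implies
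\[
\sum_m\C_m^\delta(h,r)=\frac d{d\delta}\E g(S_r(\delta))=\frac d{d\delta}\E Y_h(\delta),
\]
which gives both adding-up statements.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{ap:main}

Part (ii) follows from (i), because a continuous function vanishes almost surely if and only if it vanishes on the support. We prove that the identified set is contained in $\C+\V$, that each point is attained as stated in (iii), and that the extra shock may be needed. Let $\V_k$ be defined as $\V$ is, but using only dates $k,k+1,\ldots$. Thus $\V=\V_0\supseteq\V_1\supseteq\cdots$, and $\V_k=\{0\}$ for large $k$.

\subsection{Equivalent systems}

Let $\tilde F$ be equivalent to $F$, and define the regular function $R(x,\tilde\eta)=G(x,\tilde F(x,\tilde\eta))$.

\begin{lemma}\label{le:R}
For every $x$, the vector $R(x,\tilde\eta_0)$ has the law of $\eta_0$, and $\tilde F(x,\cdot)=F(x,R(x,\cdot))$. If $\phi$ is continuously differentiable and $\nabla\phi$ is polynomially bounded, then
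\begin{equation}
\E\big[\nabla\phi(R(x,\tilde\eta_0))'\,\partial_xR(x,\tilde\eta_0)\big]=0 .
\label{eq:div}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from equivalence and Assumption~\ref{as:rec}. The closed set $\{w:F(x,G(x,w))=w\}$ has probability one under the common transition law. This proves the second claim almost surely, and hence everywhere by continuity and full support. Equation \eqref{eq:div} states that the derivative in $x$ of the constant $\E\phi(R(x,\tilde\eta_0))$ is zero.
\end{proof}

Let $\omega_k(x,\eta)$ be the $N\times q$ matrix whose row for the contribution $\C_m(h,r)$ is
\[
\E\big[\nabla g_{h-r}(S_r)'\Pi_mJ_{r,k}\mid x_k=x,\ \eta_k=\eta\big],
\]
with a zero row if $k>r$. Denote its columns by $\omega_k^i$. The second derivatives of $S_r$ cancel in its curl, which leaves
\begin{equation}
\partial_{\eta_i}\omega_k^j-\partial_{\eta_j}\omega_k^i=\Omega_k^{ij}.
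\label{eq:curl}
\end{equation}

Run the system $\tilde F$ and put $\eta_k=R(x_k,\tilde\eta_k)$. By Lemma~\ref{le:R}, $\eta_k$ has the law of $\eta_0$ conditionally on $x_0$, on earlier shocks and on $z_k$. Hence $(x_0,\eta_0,z_1,\eta_1,\ldots)$ has the same law as under $F$, and the path of $\tilde F$ is the path of $F$ driven by these shocks. Raising $e_0$ now also moves $\eta_k$, at the rate
\[
\dot\eta_k=\partial_xR(x_k,\tilde\eta_k)\,\dot x_k ,
\]
where $\dot x_k$ is computed under $\tilde F$. By the chain rule, $\dot S_r$ under $\tilde F$ equals $\dot S_r$ under $F$ plus $\sum_{k\le r}J_{r,k}\dot\eta_k$. Substitute this into \eqref{eq:C} and integrate out the shocks after date $k$ in the $k$th term:
\begin{equation}
\tilde\C-\C=\sum_k\Delta_k,\qquad
\Delta_k=\E\big[\omega_k(x_k,\eta_k)\,\dot\eta_k\big].
\label{eq:diff}
\end{equation}

\begin{lemma}\label{le:incl}
$\Delta_k\in\V_k$ for every $k$. In particular, $\tilde\C\in\C+\V$.
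\end{lemma}

\begin{proof}
Let $\lambda$ be orthogonal to $\V_k$, and fix $x\in\operatorname{supp}(x_k)$. By \eqref{eq:curl}, the polynomially bounded field $\lambda'\omega_k(x,\cdot)$ has zero curl on $\R^q$, so it is a gradient. By \eqref{eq:div},
\[
\E\big[\lambda'\omega_k(x,R(x,\tilde\eta_k))\,\partial_xR(x,\tilde\eta_k)\big]=0 .
\]
The pair $(x_k,\dot x_k)$ is independent of $\tilde\eta_k$. Therefore $\lambda'\Delta_k=0$.
\end{proof}

\subsection{Every point is attained}

We may assume $\V\ne\{0\}$, so that $q\ge2$. We construct a family of equivalent systems in which $\tilde\C$ is an affine function of $\dim\V$ of the parameters, and show that its slope can be made nonsingular.

\medskip\noindent\emph{Step 1: one path for each basis vector.}
Call a finite path $(x_l,\eta_l)_{l\le k}$ of \eqref{eq:model} admissible if $x_0\in\operatorname{supp}\mu$ and $z_l\in\operatorname{supp}(z_t)$ for $l\ge1$. Every neighborhood of an admissible path has positive probability, and the endpoints $x_k$ of such paths are dense in $\operatorname{supp}(x_k)$. We can therefore choose finitely many admissible paths $(x_{a,l},\eta_{a,l})_{l\le k_a}$, indexed by $a$, and indices $i_a<j_a$ with the following property. The vectors
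\[
v_a=\Omega_{k_a}^{i_aj_a}(x_{a,k_a},\eta_{a,k_a})
\]
with $k_a\ge k$ form a basis of $\V_k$, for every $k$.

Call $\alpha=(a,l)$ a \emph{site}. It is \emph{initial} if $l=0$, and its successor is $\alpha^+=(a,l+1)$ if $l<k_a$. Small changes in the $\eta_\alpha$ keep the paths admissible and preserve the basis property. Since $T(x,\cdot)$ is injective, we can make such changes, in increasing order of $l$, so that the points $\eta_\alpha$ are all distinct and the states $T(x_\alpha,\eta_\alpha)$ are all distinct. Each choice only has to avoid finitely many points. Let $(\lambda_b)$ be the basis of $\V$ dual to $(v_a)$. Lemma~\ref{le:incl} gives, for every equivalent system,
\begin{equation}
\lambda_b'(\tilde\C-\C)=\sum_{k\le k_b}\lambda_b'\Delta_k .
\label{eq:trunc}
\end{equation}

If $q=2$, now append an independent standard normal shock on which $F$ does not depend. Give each $\eta_\alpha$ the third coordinate zero, and give $\omega_k$ a zero third column. At a site on path $a$ we write $i=i_a$ and $j=j_a$, which index original shocks, and we let $n$ be any third index.

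\medskip\noindent\emph{Step 2: neighborhoods of the sites.}
Let $\Psi$ apply to each component of $\eta$ its distribution function. It is a diffeomorphism onto the open unit cube that carries the law of $\eta_t$ to Lebesgue measure, and its Jacobian $\partial\Psi$ is diagonal with entries $f_i$. For each site choose an open ball $U_\alpha$ centered at $x_\alpha$, and a set $O_\alpha\ni\eta_\alpha$ such that $\Psi(O_\alpha)$ is an open ball with closure inside the cube. On $O_\alpha$ use the coordinate $y$, equal to $\Psi(\eta)$ minus the center of that ball. Place the center so that $(y_i,y_j)\ne0$ at $\eta_\alpha$. By Step 1 and continuity, all sufficiently small choices satisfy:
\begin{enumerate}
\item[(a)] The closures of the sets $O_\alpha$ are disjoint.
\item[(b)] If $(x,\eta)\in U_\alpha\times O_\alpha$ and $(T(x,\eta),z)\in U_\beta$ for some $z$ and some noninitial site $\beta$, then $\alpha$ has a successor and $\beta=\alpha^+$.
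\item[(c)] If each $\bar v_a$ is a weighted average of the values of $\Omega_{k_a}^{i_aj_a}$ on $U_{(a,k_a)}\times O_{(a,k_a)}$, then the matrix $(\lambda_b'\bar v_a)_{k_a=k_b=k}$ is nonsingular for each $k$.
\end{enumerate}
Let $E_{ij}=\mathbf e_j\mathbf e_i'-\mathbf e_i\mathbf e_j'$ generate the rotations of the $(i,j)$ plane, where the $\mathbf e_i$ are unit vectors. Define
\[
\xi_\alpha(\eta)=(\partial\Psi)^{-1}E_{ij}\,y,\qquad
c_{\alpha^+}=\partial_\eta T(x_\alpha,\eta_\alpha)\,\xi_\alpha(\eta_\alpha).
\]
The field $\xi_\alpha$ involves only the original shocks. Assumption~\ref{as:rec} implies that $\partial_\eta F$ has full column rank in these shocks, so $c_{\alpha^+}\ne0$. Keep the $O_\alpha$ fixed and shrink the $U_\alpha$ until:
\begin{enumerate}
\item[(d)] $c_{\alpha^+}'\,\partial_\eta T(x,\eta)\,\xi_\alpha(\eta)>0$ whenever $(x,\eta)\in U_\alpha\times O_\alpha$ and $(T(x,\eta),z)\in U_{\alpha^+}$ for some $z$.
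\end{enumerate}
This is possible because the original shocks equal $G(x,F(x,\eta))$. They are thus close to those of $\eta_\alpha$ when $x$ and the next state are close to their values on the path, and the expression in (d) is then close to $|c_{\alpha^+}|^2$.

Finally, choose smooth functions $\chi_\alpha(x)$ and $\rho_\alpha(y)$ with values in $[0,1]$ that are positive exactly on $U_\alpha$ and on $O_\alpha$, with $\rho_\alpha$ depending only on $|y|$. For $x=(s,z)$, put $\ell_\alpha(x)=e$ at initial sites and $\ell_\alpha(x)=c_\alpha's$ at the others.

\medskip\noindent\emph{Step 3: a family of equivalent systems.}
Take signs $\sigma_\alpha=\pm1$ and real parameters $u_\alpha$. Let $R(x,\cdot)$ be the identity outside the sets $O_\alpha$, and on $O_\alpha$ let it be
\begin{equation}
y\longmapsto\exp\big(\sigma_\alpha\rho_\alpha\chi_\alpha(x)E_{nj}\big)\exp\big(u_\alpha\rho_\alpha\ell_\alpha(x)E_{in}\big)\,y .
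\label{eq:twist}
\end{equation}
This map rotates each sphere $|y|=\text{const}$, so it preserves Lebesgue measure. Its inverse applies the opposite rotations in reverse order. Both $R$ and its inverse are regular, and $R$ is the identity outside a set whose probability we can make as small as we wish. Thus $F(x,R(x,\eta))$ is an equivalent system of the form required in (iii). The derivation of \eqref{eq:diff} applies with this $R$, including when a shock has been appended.

We have $\exp(tE_{nj})E_{in}\exp(-tE_{nj})=E_{in}\cos t+E_{ij}\sin t$. Differentiating \eqref{eq:twist} therefore gives $\partial_xR(x,\tilde\eta)=B(x,R(x,\tilde\eta))$, where
\begin{equation}
B=B^\sigma+\sum_\alpha u_\alpha\,b_\alpha^{\sigma_\alpha}\,\nabla\ell_\alpha',\qquad
b_\alpha^\pm=\rho_\alpha(\partial\Psi)^{-1}\big[E_{in}\cos(\rho_\alpha\chi_\alpha)\pm E_{ij}\sin(\rho_\alpha\chi_\alpha)\big]y .
\label{eq:B}
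\end{equation}
Here $B^\sigma=\sum_\alpha\sigma_\alpha\rho_\alpha(\partial\Psi)^{-1}E_{nj}\,y\,\nabla\chi_\alpha'$ does not depend on $u$, and each term indexed by $\alpha$ is zero outside $O_\alpha$. The half difference
\begin{equation}
b_\alpha^\circ=\tfrac12(b_\alpha^+-b_\alpha^-)=\rho_\alpha\sin(\rho_\alpha\chi_\alpha)\,\xi_\alpha
\label{eq:bcirc}
\end{equation}
is a nonnegative multiple of $\xi_\alpha$ and vanishes outside $U_\alpha\times O_\alpha$.

\medskip\noindent\emph{Step 4: reduction to a determinant.}
In \eqref{eq:diff} we now have
\[
\Delta_k=\E[\omega_kB\dot x_k],\qquad
\dot x_{k+1}=\big((\partial_xT+\partial_\eta T\,B)\dot x_k,\ 0\big),
\]
where the functions are evaluated at $(x_k,\eta_k)$ and $\dot x_0$ is the unit vector in the direction of $e$. The law of the path $(x_k,\eta_k)_k$ does not depend on $u$ or $\sigma$. At date $0$ only the $e$ component of $\dot x_k$ is nonzero, and at later dates that component is zero. So the initial parameters $u_{(a,0)}$ enter only at date $0$, and the other parameters, collected in $u^+$, enter only at later dates.

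It follows that, for fixed $u^+$, the vector $\tilde\C$ is affine in the initial parameters. Its slope matrix in the basis $(v_a)$ has entries $A_{ba}(u^+)=\partial(\lambda_b'\tilde\C)/\partial u_{(a,0)}$. If $\det A(u^+)\ne0$ for some $\sigma$ and $u^+$, the initial parameters sweep out all of $\C+\V$, and we are done.

By \eqref{eq:trunc}, $A_{ba}$ is a polynomial in $u^+$ of degree at most $k_b$. To obtain degree $k=k_b$, one must take the term $\Delta_k$ and select a parameter from $B$ at every date. The homogeneous part of that degree is therefore
\begin{equation}
A^*_{ba}=\sum_{\alpha_1,\ldots,\alpha_k}u_{\alpha_1}\cdots u_{\alpha_k}\,
\E\Big[\big(\lambda_b'\omega_k\,b_{\alpha_k}\big)(x_k,\eta_k)\prod_{l=0}^{k-1}\big(c_{\alpha_{l+1}}'\partial_\eta T\,b_{\alpha_l}\big)(x_l,\eta_l)\Big],
\label{eq:top}
\end{equation}
where $\alpha_0=(a,0)$, the sum runs over noninitial sites, and $b_\alpha=b_\alpha^{\sigma_\alpha}$. There are $\sum_bk_b$ noninitial sites, and this number bounds the degree of $\det A$. Hence the monomial $\prod_{\alpha\text{ noninitial}}u_\alpha$ has the same coefficient in $\det A$ as in $\det A^*$.

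Formula \eqref{eq:top} defines this coefficient for arbitrary bounded fields $(b_\alpha)$. Call it $\mathcal D((b_\alpha))$. It is linear in each field separately. Indeed, an initial field occurs, linearly, in just one column of $A^*$. A noninitial field occurs only through the product $u_\alpha b_\alpha$, and we extract the first power of $u_\alpha$. By \eqref{eq:bcirc},
\[
\mathcal D((b_\alpha^\circ))=\sum_\sigma\Big(\prod_\alpha\frac{\sigma_\alpha}2\Big)\,\mathcal D((b_\alpha^{\sigma_\alpha})).
\]
It is thus enough to show that $\mathcal D((b_\alpha^\circ))\neq0$.

\medskip\noindent\emph{Step 5: evaluation of the determinant.}
Put $b_\alpha=b_\alpha^\circ$ in \eqref{eq:top}. By (b), a nonzero term requires $\alpha_l=(a,l)$ for every $l$. Hence $A^*_{ba}=0$ if $k_b>k_a$, and $A^*$ is block triangular.

Let $k_b=k_a=k$, so that only one term remains, and let $\alpha=(a,k)$. By (d), the product over $l<k$ is nonnegative whenever $x_k\in U_\alpha$, and it is positive near the $a$th path. It does not involve $\eta_k$, which we integrate first. For fixed $x$, write $\rho_\alpha\sin(\rho_\alpha\chi_\alpha(x))=\gamma_x(|y|)$ and
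\[
\zeta_x(y)=\int_{|y|}^\infty t\,\gamma_x(t)\,dt,\qquad\text{so that}\quad\nabla\zeta_x=-\gamma_x(|y|)\,y .
\]
The function $\zeta_x$ is nonnegative, vanishes outside the ball, and is not identically zero exactly when $x\in U_\alpha$. Integration by parts and \eqref{eq:curl} give
\[
\E\big[(\omega_kb_\alpha^\circ)(x,\eta_k)\big]
=\int\gamma_x(|y|)\Big(y_i\frac{\omega_k^j}{f_j}-y_j\frac{\omega_k^i}{f_i}\Big)dy
=\int\zeta_x(y)\,\frac{\Omega_k^{ij}}{f_if_j}\,dy .
\]
Since the $a$th path is admissible, it follows that
\[
A^*_{ba}=\pi_a\,\lambda_b'\bar v_a\prod_{l=1}^{k_a}u_{(a,l)},
\]
where $\pi_a>0$ and $\bar v_a$ is a weighted average as in (c), neither depending on $b$. Therefore
\[
\mathcal D((b_\alpha^\circ))=\prod_a\pi_a\;\prod_k\det(\lambda_b'\bar v_a)_{k_a=k_b=k}\neq0 .
\]
Every point of $\C+\V$ is thus attained.

\subsection{The extra shock when $q=2$}

Let $\mathsf N$ be the standard normal distribution function. Take standard normal shocks and
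\[
Y_t=\mathsf N(M_{1,t-1})\,\mathsf N(M_{2,t-1})+e_t,\qquad M_{1t}=\eta_{1t},\qquad M_{2t}=\eta_{2t}.
\]
Consider the contribution of $M_1$ at $(h,r)=(3,2)$. It is zero under $F$, and $\Omega_2^{12}=-f$, where $f=f_1f_2$. Its identified set is therefore $\R$. We show that it is zero in every system $F(x,R(x,\eta))$ with two unidentified shocks as in (iii). The argument is a form of the invariant of Calabi (1970) for area-preserving maps.

Put $V_i=\mathsf N(R_i(x,\tilde\eta_0))$ and $D(x)=\E[V_2\,\partial_xV_1]$. The contribution is $\E[D(x_2)\dot x_2]$. Let $B_a(\eta)$ be the derivative of $R$ in the $a$th coordinate of $x$, evaluated at $\tilde\eta=R(x,\cdot)^{-1}(\eta)$. Then
\[
\partial_aD_b-\partial_bD_a=\E\big[f(\eta_0)\,(B_{a,2}B_{b,1}-B_{a,1}B_{b,2})(\eta_0)\big].
\]
By \eqref{eq:div}, the field $fB_a$ has zero divergence in the plane. So $f\,(B_{a,2},-B_{a,1})$ is a polynomially bounded gradient, and \eqref{eq:div}, applied again, shows that the right-hand side is zero. Hence $D=\nabla\phi'$ for some $\phi$, and the contribution is the derivative of $\E\phi(x_2(\delta))$ at $\delta=0$. The law of $x_2=(W_1,e_2)$ does not depend on $e_0$, so this derivative is zero. \qed

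\section{Proofs of Corollaries~\ref{co:suff}--\ref{co:frag}}
\label{ap:cor}

\begin{proof}[Proof of Corollary~\ref{co:suff}]
In case (i), a skew-symmetric matrix of order at most one is zero. In case (ii), $\nabla^2g_{h-r}$ commutes with $\Pi_m$, so $\Omega_k=0$. If $g^*(\Pi_ms)$ is the first summand, then $\E\tau_m(0,\delta)=\E[g^*(\Pi_mS_r(\delta))-g^*(\Pi_mS_r(0))]$, whose derivative is $\C_m^\delta(h,r)$. In case (iii), iterated expectations make every forecast affine, so (ii) applies and the propagation margins are constant. Moreover, $\E W_k(\delta)$ depends on $\delta$ only through $\Phi_1^{(k)}\E W_0(\delta)$. Hence $\E\dot W_k=\Phi_1^{(k)}\E\dot W_0$, and \eqref{eq:C} gives the formula.
\end{proof}

For the list of all $K$ contributions at $(h,r)$, let $\Lambda=\sum_m\lambda_m\Pi_m$. The matrix $\Omega_k^\lambda$ is \eqref{eq:Omega} with $\Lambda$ in place of $\Pi_m$, so constant vectors $\lambda$ are orthogonal to $\V$. At $k=r$ there is no expectation, and
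\begin{equation}
\Omega_r^\lambda=(\partial_\eta F)'\,\Big[(\lambda_n-\lambda_m)\frac{\partial^2g_{h-r}(S_r)}{\partial W_{m,r}\partial W_{n,r}}\Big]_{m,n}\,\partial_\eta F .
\label{eq:last}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{co:graph}]
When $q=K$, the matrix $\partial_\eta F$ is nonsingular. So \eqref{eq:last} vanishes almost surely if and only if $\lambda$ is constant on each component of the graph. For a connected graph, $\V^\perp$ therefore consists of the constant vectors. If $r=0$, there is no other condition. If $p=1$ and $\lambda$ is constant on components, then $\Lambda$ commutes with $\nabla^2g_{h-r}(S_r)$ almost surely, and all the $\Omega_k^\lambda$ vanish. In both cases $\V^\perp$ is spanned by the indicators of the components. Theorem~\ref{th:main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:frag}]
The case $\epsilon=0$ is Corollary~\ref{co:suff}(iii). Let $\epsilon\ne0$, and let $t_m'$ be row $m$ of $\Theta$. At $W_r=w$, \eqref{eq:last} equals
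\[
\epsilon\exp(-|w|^2/2)\sum_{m<n}(\lambda_n-\lambda_m)\,w_mw_n\,(t_mt_n'-t_nt_m').
\]
Since $r\ge1$, $W_r$ has full support. Thus $\lambda\in\V^\perp$ implies $\lambda_m=\lambda_n$ whenever $t_m$ and $t_n$ are not parallel. The rows are nonzero and span a space of dimension $K-1\ge2$. So if two rows are parallel, some third row is parallel to neither. Hence $\lambda$ is constant.
\end{proof}

\section{Proof of Proposition~\ref{pr:bound}}
\label{ap:bound}

\begin{proof}
We first bound the distance of a field from the gradients by its curl. This is a finite-dimensional case of the Gaussian Hodge theory of Shigekawa (1986), and we include the argument. Fix $k$ and $x$, and let $w=(\lambda'\omega_k(x,\cdot))'$. Let $H_\beta$ be the orthonormal Hermite polynomials, which satisfy $\partial_iH_\beta=\sqrt{\beta_i}\,H_{\beta-\mathbf e_i}$. Expand
\[
w_i=\sum_{\beta:\,\beta_i\ge1}c_{i\beta}H_{\beta-\mathbf e_i},
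\]
and set $c_{i\beta}=0$ if $\beta_i=0$. The field $\nabla H_\beta$ corresponds to the vector $c_\beta=(\sqrt{\beta_i})_i$. Let $c_\beta^\perp$ be the part of $c_\beta$ orthogonal to that vector. It is zero when $|\beta|=\sum_i\beta_i=1$. The squared $L^2$ distance from $w$ to the gradients of polynomials is $\sum_\beta|c_\beta^\perp|^2$. By Parseval's and Lagrange's identities,
\[
\sum_{i,j}\E(\partial_iw_j-\partial_jw_i)^2
=\sum_\beta\sum_{i,j}\big(\sqrt{\beta_i}\,c_{j\beta}-\sqrt{\beta_j}\,c_{i\beta}\big)^2
=2\sum_\beta|\beta|\,|c_\beta^\perp|^2\ge4\sum_\beta|c_\beta^\perp|^2 .
\]

Now condition on $(x_k,\dot x_k)$ in \eqref{eq:diff}. By \eqref{eq:div}, $\dot\eta_k$ is conditionally orthogonal to the gradient of every polynomial in $\eta_k$. The Cauchy--Schwarz inequality and \eqref{eq:curl} give
\[
\big|\E[\lambda'\omega_k\dot\eta_k\mid x_k,\dot x_k]\big|\le\tfrac12\,\E\big[|\Omega_k^\lambda|^2\mid x_k\big]^{1/2}\,\E\big[|\dot\eta_k|^2\mid x_k,\dot x_k\big]^{1/2}.
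\]
Taking expectations, applying Cauchy--Schwarz again and summing over $k$ proves the bound.

For equality, use \eqref{eq:ex} at $e_0=0$ and the contribution of $M_1$ at $(h,r)=(1,0)$. Let $F$ correspond to $u=0$ and $\tilde F$ to any $u\neq0$. Then $\tilde\C-\C=u$ and $\|\Omega_0\|=\sqrt2$. Also $\dot\eta_0=u(\eta_{2,0},-\eta_{1,0})'$, so $\|\dot\eta_0\|=\sqrt2\,|u|$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\small}
\item Aumann, R. J. and Shapley, L. S. (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.
\item Calabi, E. (1970). On the group of automorphisms of a symplectic manifold. In \emph{Problems in Analysis}, Princeton University Press, 1--26.
\item Duffy, J. A. and Mavroeidis, S. (2026). Identification in (endogenously) nonlinear SVARs is easier than you think. arXiv:2604.07718.
\item Dufour, J.-M. and Renault, E. (1998). Short run and long run causality in time series: theory. \emph{Econometrica} 66, 1099--1125.
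\item Dufour, J.-M. and Wang, E. (2025). Transmission channels, dynamic mediation, and higher-order impulse responses. arXiv:2509.05284.
\item Gouri\'eroux, C. and Lee, Q. (2025). Identification of impulse response functions for nonlinear dynamic models. arXiv:2506.13531.
\item Hoderlein, S. and Mammen, E. (2007). Identification of marginal effects in nonseparable models without monotonicity. \emph{Econometrica} 75, 1513--1518.
\item Hyv\"arinen, A. and Pajunen, P. (1999). Nonlinear independent component analysis: existence and uniqueness results. \emph{Neural Networks} 12, 429--439.
\item Kasy, M. (2022). Who wins, who loses? Identification of conditional causal effects, and the welfare impact of changing wages. \emph{Journal of Econometrics} 226, 155--170.
\item Kawakami, Y. and Tian, J. (2026). Cumulative natural direct and indirect effects for causal mediation analysis. arXiv:2606.22165.
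\item Koles\'ar, M. and Plagborg-M{\o}ller, M. (2025). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. \emph{Journal of Business \& Economic Statistics} 43, 737--754.
\item Kono, H. (2025). Untestability of average Slutsky symmetry. arXiv:2501.18923.
\item Levis, A. W. and Bonvini, M. (2026). Sharp mediation analysis with recanting witnesses. arXiv:2612.15458.
\item Miles, C. H. (2023). On the causal interpretation of randomised interventional indirect effects. \emph{Journal of the Royal Statistical Society B} 85, 1154--1172.
\item Rambachan, A. and Shephard, N. (2021). When do common time series estimands have nonparametric causal meaning? Working paper.
\item Robins, J. M. (2003). Semantics of causal DAG models and the identification of direct and indirect effects. In \emph{Highly Structured Stochastic Systems}, Oxford University Press, 70--82.
\item Shigekawa, I. (1986). De Rham--Hodge--Kodaira's decomposition on an abstract Wiener space. \emph{Journal of Mathematics of Kyoto University} 26, 191--202.
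\item Wegner, E., Lieb, L., Smeekes, S. and Wilms, I. (2025). Transmission channel analysis in dynamic models. arXiv:2405.18987.
\item Wu, P. and Xiao, Z. (2026). Causal mediation analysis for panel data with double/debiased machine learning. arXiv:2610.21339.
\end{list}

\end{document}
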